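\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Bb}{\overline{B(1)}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\git}{/\!\!/}

\title[NCCRs of quiver varieties and Mukai singularities]{Non-commutative crepant resolutions of quiver varieties and of varieties with Mukai singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

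\begin{document}

\begin{abstract}
Hara proved that the minimal nilpotent orbit closure $\Bb\subset\mathfrak{sl}_N$ has a non-commutative crepant resolution (NCCR). We find the exact extent of this theorem in two directions. First, a conical quiver variety has an NCCR if and only if it has a projective crepant resolution. In particular, the singular moduli spaces of Kaledin, Lehn and Sorger have no NCCR. Second, an affine variety whose singularities are analytically products of $\Bb$ with affine spaces has an NCCR if and only if the Mukai flop has no monodromy along the singular components with $N\geq 4$ even. Such a variety need not have any crepant resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bb=\Spec R$ be the variety of $N\times N$ matrices of rank at most one and trace zero. It is resolved by $T^*\mathbb{P}^{N-1}$, and the line bundles $\cO(a)$ define reflexive $R$-modules $M_a$. The main theorem of Hara \cite[Theorem 1.1]{Ha17} says that, for $0\leq k\leq N-1$, the module
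\[ M_{k-N+1}\oplus\cdots\oplus M_k \]
is Cohen--Macaulay and gives an NCCR in the sense of Van den Bergh \cite{VdB04}. Further Cohen--Macaulay modules on minimal orbit closures are studied in \cite{Xu26}.

The variety $\Bb$ is one of the simplest quiver varieties, and it is also the local model for the base of a Mukai flop. This suggests two questions.
\begin{enumerate}
\item Which quiver varieties have an NCCR?
\item Which varieties that look locally like $\Bb$ have an NCCR?
\end{enumerate}
We answer the first question for all conical quiver varieties and the second for all affine varieties.

\subsection{NCCRs of quiver varieties}
For a quiver $Q$ and a dimension vector $\alpha$, let $\fM(Q,\alpha)$ be the affine quiver variety with zero parameters. Loops are allowed, and Nakajima's framed varieties are included \cite{CB01}. Two vertices joined by $N$ arrows, with $\alpha=(1,1)$, give $\Bb$.

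\begin{thm}[see Section \ref{sec proofA}]\label{thmA}
For $X=\fM(Q,\alpha)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a projective crepant resolution.
\item[(b)] $\C[X]$ has an NCCR.
\item[(c)] The completion of $\C[X]$ at the vertex has an NCCR.
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(b) is due to Kaledin \cite{Kal08}. The new part is (c)$\Rightarrow$(a), in which nothing is assumed about the module that gives the NCCR. Bellamy and Schedler \cite{BS21} translated (a) into a condition on $\alpha$, which we recall in Theorem \ref{BS}.

Quiver varieties are the local models of many moduli spaces. Thus we obtain a non-commutative version of the theorem of Kaledin, Lehn and Sorger \cite{KLS06}.

\begin{cor}\label{corB}
Let $g,m\geq 2$ and $(g,m)\neq(2,2)$.
\begin{enumerate}
\item[(a)] Let $E$ be a stable sheaf on a polarized K3 or abelian surface with $\dim\Ext^1(E,E)=2g$. In the moduli space of semistable sheaves, the complete local ring at $E^{\oplus m}$ has no NCCR. Neither has any affine neighbourhood of this point.
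\item[(b)] The $\mathrm{GL}_m$-character variety of a compact Riemann surface of genus $g$ has no NCCR.
\end{enumerate}
\end{cor}

P\u{a}durariu and Toda \cite{PT23} study categorical substitutes for crepant resolutions of such moduli spaces, twisted by a Brauer class. The NCCRs of matrix invariants in \cite{SV17} are twisted as well. Our results concern untwisted NCCRs only.

\subsection{NCCRs of varieties with Mukai singularities}
We say that a normal variety $X$ has \emph{Mukai singularities} if the complete local ring at each singular closed point is that of $\Bb\times\mathbb{A}^e$ at the origin, for some $N\geq 2$ and $e\geq 0$. No global symplectic form is required.

The singular locus of such an $X$ is smooth, and $N=N_Z$ is constant on each connected component $Z$. If $N_Z\geq 3$, the local class group is infinite cyclic. Its generators $M_1$ and $M_{-1}$ correspond to the two sides of the Mukai flop, and they form an \'etale double cover $\widetilde Z\to Z$ (Section \ref{sec orient}). An \emph{orientation} of $Z$ is a section of this cover. If $N_Z=2$, then $M_1\simeq M_{-1}$ and we regard $Z$ as oriented.

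\begin{thm}[see Section \ref{sec mukai}]\label{thmC}
Let $X=\Spec A$ be an affine variety with Mukai singularities.
\begin{enumerate}
\item[(a)] $A$ has an NCCR if and only if every component $Z$ with $N_Z$ even is orientable.
\item[(b)] In that case an NCCR is given by a Cohen--Macaulay module $M$ that contains $A$ as a summand. After completion at any singular point, $M$ has the same indecomposable summands as one of Hara's modules.
\item[(c)] If all components are oriented, the local resolutions glue to a crepant resolution $\phi:Y\to X$ by an algebraic space. The sheaf $(\phi^*M)^{**}$ is a tilting bundle, and $\mathrm{D^b}(Y)\simeq\mathrm{D^b}(\operatorname{mod}\End_A(M))$.
\end{enumerate}
\end{thm}

For isolated singularities the condition in (a) is empty. The difficulty is that the modules $M_a$ usually do not exist on $X$, even Zariski locally. For instance, $X$ may be $\Q$-factorial (Example \ref{eg2}). The analogous statement for the Atiyah flop is false: by a theorem of Dao \cite{Da10}, a factorial threefold with a node has no NCCR. The precise form of (b) is Theorem \ref{thm exist}, which for $X=\Bb$ covers every value of $k$ in Hara's theorem.

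\subsection{Methods}
Both non-existence results come from monodromy. We show that no NCCR of $\Bb$ is invariant under transposition when $N\geq 4$ is even, and we prove a similar statement for certain symmetries of prime order. To control an arbitrary NCCR we lift it to a smoothing, by the method of \cite{SGA2}. Its summands then form a basis of a Grothendieck group that does not depend on the NCCR. Grothendieck groups were used earlier to constrain non-commutative resolutions in \cite{Da10, DITV15}.

For existence we use Hara's theorem as the local input and descend by Thomason's theorem on dense subcategories \cite{Th97}. The key point is that the global class $\hat A(X_{\mathrm{reg}})^{-1/2}$ is locally a positive combination of Hara's modules. This choice of class was suggested by the positivity of the central charges in \cite{ABM15}.

We do not classify the NCCRs of these varieties, and we do not prove that all of them are derived equivalent.

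\subsection{Plan of the article}
Section \ref{sec prelim} collects background. Section \ref{sec sym} treats deformations and symmetries of NCCRs. Theorem \ref{thmA} is proved in Section \ref{sec quiver} and Theorem \ref{thmC} in Section \ref{sec mukai}.

\subsection{Notations}
Commutative rings are excellent $\C$-algebras of finite dimension.
\begin{itemize}
\item $G_0$ and $K_0$ are the Grothendieck groups of finitely generated modules and of projective modules or vector bundles.
\item For a graded ring $R=\bigoplus_{i\geq 0}R_i$ with $R_0=\C$ and a field $F\supset\C$, we put $R_F:=\prod_i R_i\otimes F$.
\item A ring homomorphism is \emph{regular} if it is flat with regular fibres.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

\subsection{Non-commutative crepant resolutions}
Let $R$ be a normal Gorenstein ring. A faithful reflexive module $M$ \emph{gives an NCCR} if $\Lambda=\End_R(M)$ is a maximal Cohen--Macaulay $R$-module and has finite global dimension. A tilting bundle on a projective crepant resolution gives an NCCR; see \cite{VdB22}. The following facts are standard.

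\begin{lem}\label{basic}
Let $M$ give an NCCR $\Lambda$ of $R$. Let $U\subset\Spec R$ be the regular locus and $J$ the ideal of its complement.
\begin{enumerate}
\item $M$ is locally free on $U$.
\item There is an exact sequence $G_0(\Lambda/J\Lambda)\to K_0(\add M)\to K_0(U)\to 0$.
\item If $R\to R'$ is regular, then $M\otimes R'$ gives an NCCR of $R'$.
\end{enumerate}
Moreover, a module gives an NCCR if its completions at all maximal ideals do.
\end{lem}

\begin{proof}
(1) A reflexive module over a regular local ring with free endomorphism ring is free \cite[Theorem 4.4]{AG60}.

(2) This is the localization sequence, because $G_0(\Lambda)=K_0(\add M)$ and $\Lambda|_U$ is Morita equivalent to $\cO_U$.

(3) We may assume that the homomorphism is local. The algebra $(\Lambda/\mathrm{rad}\,\Lambda)\otimes R'$ has finite global dimension, and it has finite projective dimension over $\Lambda\otimes R'$. Hence all simple $\Lambda\otimes R'$-modules have finite projective dimension. The Cohen--Macaulay property is preserved too.

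The last assertion follows by faithful flatness.
\end{proof}

We also use a consequence of Cohen's structure theorem. Let $R$ be graded as above, and let $R\to B$ be a flat homomorphism to a complete local ring whose closed point lies over the vertex. If the fibre over the vertex is regular of dimension $e$, then any coefficient field $F\supset\C$ of $B$ yields $B\simeq R_F[[y_1,\dots,y_e]]$.

\subsection{The Grothendieck group of the minimal orbit}

\begin{lem}\label{localK}
Let $R=\C[\Bb]$, and let $U$ be the regular locus of $R_F[[y_1,\dots,y_e]]$. Put $L=[M_1]$ and $x=1-L$. Then
\[ K_0(U)=\Z[x]/(x^N,\,Nx^{N-1}). \]
If $N\geq 3$, then $\operatorname{Pic}(U)$ is infinite cyclic with generator $M_1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{basic}(2) to one of Hara's modules. It comes from a tilting bundle on $T^*\mathbb{P}^{N-1}$ \cite[Theorem 3.4]{Ha17}, so the middle group is $K_0(T^*\mathbb{P}^{N-1})=\Z[x]/(x^N)$. The left group is generated by the base changes of the $N$ simple modules at the origin. Under the tilting equivalence, these span the same subgroup as the sheaves $\cO(a)$ on the zero section. By the Koszul resolution, each such sheaf has class $\pm Nx^{N-1}$.

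Taking determinants shows that $M_1$ generates $\operatorname{Pic}(U)$. For $N\geq3$ it has infinite order, since $x\neq 0$ in $K_0(U)_\Q$.
\end{proof}

\subsection{Quiver varieties}
Let $\mu$ be the moment map on representations of the double of $Q$ with dimension vector $\alpha$. Put
\[ \fM_\lambda^\theta(\alpha)=\mu^{-1}(\lambda)\git_\theta\,\mathrm{GL}(\alpha),\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha), \]
with the reduced structure. We omit $\theta$ when it is zero, so that $\fM(Q,\alpha)=\fM_0(\alpha)$. Let $\Sigma_\lambda$ be the set of dimension vectors of simple representations in $\mu^{-1}(\lambda)$. For the quiver with one vertex and $g$ loops we write
\[ \mathcal{N}_g(m)=\Big\{(A_k,B_k)\in\mathfrak{gl}_m^{2g}\ \Big|\ \sum_{k=1}^g[A_k,B_k]=0\Big\}\git\mathrm{GL}_m . \]

\begin{thm}[Crawley-Boevey \cite{CB01, CB03}]\label{CB}
\ \begin{enumerate}
\item $\alpha\in\Sigma_\lambda$ if and only if $\alpha$ is a positive root, $\lambda\cdot\alpha=0$, and $p(\alpha)>\sum p(\beta_i)$ whenever $\alpha$ is a sum of two or more positive roots $\beta_i$ orthogonal to $\lambda$.
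\item If $\alpha\in\Sigma_0$, then $\mu$ is flat over the space of elements of total trace zero, and $\mu^{-1}(0)$ is reduced and irreducible.
\item If $E$ is simple with dimension vector $\gamma\in\Sigma_\lambda$, then $(\fM_\lambda(m\gamma),E^{\oplus m})$ and $(\mathcal{N}_{p(\gamma)}(m),0)$ have a common \'etale neighbourhood.
\end{enumerate}
\end{thm}

\begin{thm}[Bellamy--Schedler \cite{BS21}, building on \cite{CB02}]\label{BS}
Quiver varieties are normal and have symplectic singularities. The variety $\fM(Q,\alpha)$ is a product of symmetric powers of varieties $\fM_0(\sigma)$ with $\sigma\in\Sigma_0$. It fails to have a projective crepant resolution exactly when one of the factors is $\fM_0(m\beta)$, where $m\beta\in\Sigma_0$, the vector $\beta$ is indivisible, $m\geq 2$, $p(\beta)\geq 2$ and $(p(\beta),m)\neq(2,2)$.
\end{thm}

\section{Deformations and symmetries of NCCRs}\label{sec sym}

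\subsection{Lifting an NCCR}
In this subsection $\widetilde R$ is a complete local ring and $t$ is a non-zero-divisor in its maximal ideal. We assume that $R=\widetilde R/t\widetilde R$ is normal and Gorenstein; then so is $\widetilde R$. Let $U_0$ be the regular locus of $R$, and let $M$ give an NCCR $\Lambda$ of $R$. Since $R$ is normal, the principal ideal theorem shows that
\begin{equation}\label{meet}
\text{every prime divisor of $\Spec\widetilde R$ meets $U_0$.}
\end{equation}

\begin{prop}\label{lift}
Let $\mathcal{Y}\to\Spec\widetilde R$ be a projective morphism that is an isomorphism near $U_0$, and assume that $t$ is a non-zero-divisor on $\mathcal{Y}$. Let $U\supset U_0$ be an open subscheme of the fibre $t=0$. Suppose that $E$ is a vector bundle on $U$ such that
\begin{enumerate}
\item[(i)] $H^0(E)=M$, and $H^1(E)$ is a finitely generated $R$-module;
\item[(ii)] $H^0(\sEnd E)=\Lambda$ and $H^1(\sEnd E)=H^2(\sEnd E)=0$.
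\end{enumerate}
Then there is a module $\widetilde M$ that gives an NCCR $\widetilde\Lambda$ of $\widetilde R$ with $\widetilde\Lambda/t\widetilde\Lambda=\Lambda$. It is locally free along $U_0$ and restricts there to $M$.
\end{prop}

\begin{proof}
By (ii), $E=E_1$ lifts to compatible vector bundles $E_m$ on the thickenings of $U$ defined by $t^m$, and endomorphisms lift from $E_m$ to $E_{m+1}$. Put
\[ \widetilde\Lambda=\varprojlim\End(E_m),\qquad M'=\varprojlim H^0(E_m). \]
Both are $t$-torsion free and $t$-adically separated, with $\widetilde\Lambda/t\widetilde\Lambda=\Lambda$ and $M'/tM'\subset M$. Hence both are finitely generated over $\widetilde R$. Moreover $\widetilde\Lambda$ is Cohen--Macaulay and has finite global dimension, because $\Lambda$ has these properties.

We claim that $M'/tM'=M$ on $U_0$. Let $\partial_m:H^0(E_m)\to H^1(E)$ be the obstruction to lifting a section to $E_{m+1}$. Since $\partial_{m+1}(ts)=\partial_m(s)$, the images of the maps $\partial_m$ increase with $m$. By (i) they are constant from some $m_0$ on. So for $m>m_0$ and $s\in H^0(E_m)$, there is $s'\in H^0(E_{m_0})$ such that $s-t^{m-m_0}s'$ lifts to $E_{m+1}$. These corrections converge, and therefore $M'$ and $H^0(E_{m_0+1})$ have the same image in $M$. This image is all of $M$ on $U_0$, since $H^1(E)$ vanishes there. The claim follows.

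Thus $M'$ is locally free along $U_0$, and $\widetilde\Lambda\to\End(M')$ is an isomorphism along $U_0$. By \eqref{meet}, both statements hold in codimension one. As $\widetilde\Lambda$ is reflexive, it equals $\End(\widetilde M)$ for $\widetilde M=(M')^{**}$.
\end{proof}

\begin{cor}\label{basis}
Assume that the singular locus of $R$ has codimension at least $4$ and that $\widetilde R[1/t]$ is regular. Let $M^1,\dots,M^r$ be the indecomposable summands of $M$, up to isomorphism.
\begin{enumerate}
\item Up to isomorphism there is a unique reflexive $\widetilde R$-module $\widetilde M^i$ that is locally free along $U_0$ and restricts there to $M^i$.
\item The classes of the modules $\widetilde M^i[1/t]$ form a $\Z$-basis of $K_0(\widetilde R[1/t])$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\mathcal{Y}=\Spec\widetilde R$ and $E=M|_{U_0}$. Condition (i) holds by Grothendieck's finiteness theorem \cite[Exp.~VIII]{SGA2}. Condition (ii) holds because $\Lambda$ is Cohen--Macaulay. Lifting idempotents from $\Lambda$ to $\widetilde\Lambda$ gives the modules $\widetilde M^i$.

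Let $G$ be any module as in (1). The system $(G/t^mG)|_{U_0}$ is determined up to isomorphism by $M^i$, since $H^1(U_0,\sEnd M^i)=0$. The natural map $G\to\varprojlim H^0(U_0,G/t^mG)$ is a map of finitely generated modules and is an isomorphism along $U_0$. By \eqref{meet}, $G$ is the reflexive hull of the target. This proves (1).

Consider the exact sequence
\[ G_0(\Lambda)\to G_0(\widetilde\Lambda)\to G_0(\widetilde\Lambda[1/t])\to 0 . \]
The middle group is free on the classes of the indecomposable projective modules $P$. The left group is generated by the modules $P/tP$, so the first map is zero. By Lemma \ref{basic}(1), $\widetilde M[1/t]$ is projective, and hence the right group is $K_0(\widetilde R[1/t])$.
\end{proof}

\subsection{Transposition}

\begin{thm}\label{transp}
Let $R=\C[\Bb]$ with $N\geq 4$ even. Let $\tau$ be any ring automorphism of $R_F$ with $\tau^*M_1\simeq M_{-1}$. Then no module $M$ with $\tau^*M\simeq M$ gives an NCCR of $R_F$.
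\end{thm}

\begin{proof}
Suppose that $M$ is such a module, and put $K=K_0(\add M)$. Apply Corollary \ref{basis} to the completed cone of matrices of rank at most one, with $t$ the trace. Comparing $M$ with Hara's module, we find that $K$ has rank $N$.

By Lemmas \ref{basic} and \ref{localK}, there is a $\tau$-equivariant surjection
\[ q:K\to\Z[x]/(x^N,Nx^{N-1})\simeq\Z^{N-1}\oplus\Z/N,\qquad \tau(x)=-x/(1-x). \]
The preimage of the torsion subgroup is a lattice $\Z w$ of rank one, and $\ker q=N\Z w$. We have $\tau w=\pm w$. On the torsion subgroup $\tau$ acts by $(-1)^{N-1}=-1$. Since $N>2$, this forces $\tau w=-w$.

The eigenvalues of $\tau$ on $K$ are therefore $(-1)^j$ for $0\leq j\leq N-1$, and its trace is zero. On the other hand, $\tau$ permutes the basis of indecomposable summands. So this permutation is an involution without fixed points. It follows that every $\tau$-invariant element of $K$ has even rank over $R_F$.

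Now choose $o\in K$ with $q(o)=1$. Then $\tau o-o=kNw$ for some $k\in\Z$. The element $o+\frac{kN}{2}w$ is invariant and has rank one. This is a contradiction.
\end{proof}

\subsection{Symmetries of prime order}\label{sec cyc}
Fix $g\geq 2$ and a prime $\ell$ with $(g,\ell)\neq(2,2)$. Let $W$ be the space of tuples $(A_k,B_k)_{2\leq k\leq g}$ of $\ell\times\ell$ matrices with zero diagonal. The diagonal torus $T\subset\mathrm{PGL}_\ell$ and the symmetric group $S_\ell$ act on $W$ by conjugation. Let $\mu_T$ be the diagonal part of $\sum_{k\geq 2}[A_k,B_k]$, and put
\[ X_0=\mu_T^{-1}(0)\git T. \]
This is the quiver variety with dimension vector $(1,\dots,1)$ for the quiver with $\ell$ vertices and $2g-2$ arrows between any two of them. For $\ell=2$ it is $\Bb$ with $N=2g-2$. The representations that split into parts of sizes $a$ and $b$ form a subset of codimension $2((2g-2)ab-1)\geq 6$, and $X_0$ is smooth outside these subsets.

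\begin{thm}\label{cyclic}
Let $R=\C[X_0]$, and let $\sigma\in S_\ell$ be an $\ell$-cycle. Let $\tau$ be the automorphism of $R_F$ given by $\sigma$ on $R$ and by some $\C$-automorphism of $F$. Then no module $M$ with $\tau^*M\simeq M$ gives an NCCR of $R_F$.
\end{thm}

\begin{proof}
We may assume that $\sigma=(1\,2\cdots\ell)$. Let $\zeta$ be a primitive $\ell$-th root of unity, put $\xi=(1,\zeta,\dots,\zeta^{\ell-1})$, and consider the flat family $\{\mu_T=t\xi\}\git T$ over the $t$-line. Let $\widetilde R$ be its complete local ring at the origin over $F$. As $\xi$ is an eigenvector of $\sigma$, the automorphism $\tau$ extends to $\widetilde R$ and preserves the ideal $(t)$.

Since $\ell$ is prime, no proper non-empty set of coordinates of $\xi$ has sum zero. Hence all representations with $t\neq 0$ are simple. So $\widetilde R[1/t]$ is regular, and each character $\chi\in\Z^\ell$ of $T$, where $\sum\chi_i=0$, defines a line bundle $L_\chi$ on it. Put $K=K_0(\widetilde R[1/t])$. After replacing $\sigma$ by its inverse in the notation if necessary, we have $\tau L_\chi=L_{\sigma\chi}$.

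We compute the trace of $\tau$ on $K$. Let $\mathcal{L}$ be the set of $\chi\in\Z^\ell$ with $\sum\chi_i=1$ and
\[ \Big|\sum_{i\in S}\chi_i-\frac{|S|}{\ell}\Big|\leq(g-1)\,|S|\,(\ell-|S|)\qquad(\emptyset\neq S\subsetneq\{1,\dots,\ell\}). \]
Equality never occurs. Thus $\mathcal{L}-e_1$ is the set of lattice points in a translate of the zonotope $\frac12\sum_\beta[0,\beta]$, summed over the weights $\beta$ of $W$, and this translate has no lattice point on its boundary.

By the theorem of Halpern-Leistner and Sam \cite{HLS20}, such a set of characters gives a tilting bundle on a generic GIT quotient $W^{ss}/T$. As observed in \cite{SV21}, it stays tilting on the crepant resolution $\mu_T^{-1}(0)^{ss}/T$ of $X_0$, which is cut out by a regular sequence of global functions. Corollary \ref{basis}, applied to the resulting NCCR, shows that
\[ \{L_{\chi-e_1}\mid\chi\in\mathcal{L}\} \]
is a basis of $K$. In particular $\tau^\ell=1$ on $K$.

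The operator $\tau'=L_{\sigma e_1-e_1}\cdot\tau$ permutes this basis as $\sigma$ permutes $\mathcal{L}$. A vector fixed by $\sigma$ cannot have coordinate sum one, so $\tau'$ has trace zero. The classes of rank zero form a nilpotent ideal of $K$, and $\tau$ and $\tau'$ agree on the associated graded group. Hence $\tau$ has trace zero as well.

Suppose now that $M\simeq\tau^*M$ gives an NCCR. By Corollary \ref{basis}, its summands define a basis of $K$ that is permuted by $\tau$. Since the trace is zero, all orbits have $\ell$ elements. Therefore every invariant class has rank divisible by $\ell$. But the class of the trivial line bundle is invariant and has rank one.
\end{proof}

\section{NCCRs of quiver varieties}\label{sec quiver}

\subsection{The quiver with one vertex}

\begin{prop}\label{onevertex}
Let $g\geq 2$, let $\ell$ be a prime, and assume $(g,\ell)\neq(2,2)$. Let $\Spec B\to\mathcal{N}_g(\ell)$ be a regular morphism whose image contains the origin. Then $B$ has no NCCR.
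\end{prop}

\begin{proof}
We may assume that $B$ is local and that its closed point lies over the origin. Let $\mathfrak{h}=(\C^{2g})^\ell$ be the space of tuples of diagonal matrices. Let $\mathfrak{h}^\circ$ be the open subset where $A_1$ has distinct entries.

Over the open subset of $\mathcal{N}_g(\ell)$ where $A_1$ has distinct eigenvalues, ordering the eigenvalues gives an \'etale $S_\ell$-cover. On this cover we diagonalize $A_1$. The off-diagonal part of the equation $\sum[A_k,B_k]=0$ then determines the off-diagonal part of $B_1$, and the diagonal part of the equation is $\mu_T=0$. So the cover is $\mathfrak{h}^\circ\times X_0$ with the diagonal action of $S_\ell$, where $X_0$ is as in Section \ref{sec cyc}.

The map $\mathfrak{h}\to\mathcal{N}_g(\ell)$ is finite and has a single point over the origin. Hence $\Spec B\times_{\mathcal{N}_g(\ell)}\mathfrak{h}$ is local. It is also regular, and so it is irreducible. Let $F$ be its function field. Its generic point is a point of
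\[ \Spec B\times_{\mathcal{N}_g(\ell)}(\mathfrak{h}^\circ\times X_0) \]
that is fixed by $S_\ell$. Let $B'$ be the complete local ring at this point. It contains $F_0=\C(\mathfrak{h})$, and it is flat over $R=\C[X_0]$ with fibre $F$ over the vertex.

Choose a coefficient field of $(B')^{S_\ell}$ that contains $F_0^{S_\ell}$. Since $F=F^{S_\ell}\otimes_{F_0^{S_\ell}}F_0$, adjoining $F_0$ gives an $S_\ell$-stable coefficient field of $B'$. Thus $B'\simeq R_F$ equivariantly. An NCCR of $B$ would pull back to an NCCR of $B'$ given by an $S_\ell$-invariant module. This is impossible by Theorem \ref{cyclic}.
\end{proof}

\subsection{Singularities in codimension two}
The singularity $\mathcal{N}_g(\ell)$ need not occur on $\fM_0(m\beta)$ itself, because $\beta$ need not lie in $\Sigma_0$. It does occur on a generic deformation. In order to lift an NCCR to that deformation, we need its shape along the leaves of codimension two.

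\begin{lem}\label{duval}
Let $S=F[[u,v,y_1,\dots,y_e]]$, and let a finite group $\Gamma\subset\mathrm{SL}_2(\C)$ act on $u$ and $v$. If $M$ gives an NCCR $\Lambda$ of $S^\Gamma$, then $M\simeq(S\otimes\rho)^\Gamma$ for a representation $\rho$ of $\Gamma$.
\end{lem}

\begin{proof}
Put $G=(M\otimes_{S^\Gamma}S)^{**}$, so that $G^\Gamma=M$ and $\End_S(G)^\Gamma=\Lambda$. It suffices to show that $G$ is free. Its non-free locus $V$ has codimension at least $3$, and it lies in $\{u=v=0\}$ by Lemma \ref{basic}(1).

The obstruction to lifting the invariant derivation $\partial/\partial y_i$ to $G$ outside $V$ lies in
\[ H^1(\Spec S\setminus V,\sEnd G)^\Gamma=H^2_{V/\Gamma}(\Lambda)=0 . \]
As $G$ is reflexive, these derivations lift to $G$. They therefore preserve the Fitting ideal defining $V$, and also its radical. A proper ideal that contains $u,v$ and is stable under all $\partial/\partial y_i$ equals $(u,v)$, which has codimension two. Hence $V$ is empty.
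\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec proofA}
A projective crepant resolution of a conical symplectic variety carries a tilting bundle \cite{Kal08}, so (a) implies (b). By Lemma \ref{basic}, (b) implies (c). We assume that (c) holds and (a) fails, and derive a contradiction.

\emph{Step 1. Reduction to one factor.}
By Theorem \ref{BS}, $X$ has a factor $\fM_0(m\beta)$ with $g=p(\beta)\geq 2$, $m\geq 2$ and $(g,m)\neq(2,2)$. The ideal of the vertex of this factor generates a prime ideal in the completion of $\C[X]$. Localizing and completing at this prime, we obtain an NCCR $\Lambda=\End(M)$ of $R=\C[\fM_0(m\beta)]_F$ for some field $F$. From now on we put $\alpha=m\beta\in\Sigma_0$.

\emph{Step 2. A deformation.}
Choose $\lambda$ and $\theta$ orthogonal to $\beta$, in such a way that each is orthogonal to no other dimension vector $\leq\alpha$ except the multiples of $\beta$. Put
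\[ \mathcal{X}=\{\mu=t\lambda\}\git\mathrm{GL}(\alpha),\qquad \mathcal{Y}=\{\mu=t\lambda\}\git_\theta\,\mathrm{GL}(\alpha). \]
By Theorem \ref{CB}(2), both are flat over the $t$-line. At $t=0$ the morphism $\mathcal{Y}\to\mathcal{X}$ becomes
\[ \pi:\fM_0^\theta(\alpha)\to\fM_0(\alpha). \]
This is a projective birational morphism compatible with the symplectic forms. So it is crepant, and it is an isomorphism over the smooth locus. By flatness, $\mathcal{Y}\to\mathcal{X}$ is an isomorphism near that locus.

A singular point of $\fM_0^\theta(\alpha)$ is a direct sum of semistable representations of dimensions $a\beta$ and $b\beta$, with $a,b>0$. Since $p(k\beta)=1+k^2(g-1)$, these points form a subset of codimension at least
\[ 2p(m\beta)-2p(a\beta)-2p(b\beta)=2(2ab(g-1)-1)\geq 6 . \]
Remove from $\fM_0(\alpha)$ the image of this singular locus and all symplectic leaves of codimension at least $4$. The remaining open set $X^\circ$ has complement of codimension at least $4$. \'Etale locally it is the product of a Du Val singularity and a smooth variety \cite{Kal06}.

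Over $X^\circ$ the morphism $\pi$ is a crepant resolution. Locally it is the one given by the minimal resolution of the Du Val factor. Indeed, the two are isomorphic in codimension one, and a $\pi$-ample class is positive on the exceptional curves over the generic point of the leaf, so it is ample on both.

\emph{Step 3. Lifting the NCCR.}
Let $\widetilde R=\C[\mathcal{X}]_F$, so that $R=\widetilde R/t\widetilde R$. We base change $\mathcal{Y}$, $\pi$ and $X^\circ$ to $\widetilde R$. On $U=\pi^{-1}(X^\circ)$ put $E=(\pi^*M)^{**}$.

By Lemma \ref{duval}, over the completed strict henselization at any singular point of $X^\circ$, the sheaf $E$ is a sum of tautological bundles of the McKay correspondence. Hence $M$ is Cohen--Macaulay on $X^\circ$, the sheaf $E$ is a vector bundle, and
\[ R\pi_*E=M|_{X^\circ},\qquad R\pi_*\sEnd E=\Lambda|_{X^\circ}; \]
see \cite{KV00}. As the complement of $X^\circ$ has codimension at least $4$, conditions (i) and (ii) of Proposition \ref{lift} follow as in the proof of Corollary \ref{basis}. Thus $\widetilde R$ has an NCCR. So does $B=\widetilde R[s^{\pm1}]/(s^2-t)$, by Lemma \ref{basic}(3).

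\emph{Step 4. Conclusion.}
Multiplying all arrows by $s^{-1}$ defines a regular morphism $\Spec B\to\fM_\lambda(\alpha)$. Its image contains every closed point $z$, since the curve $s\mapsto s\cdot z$ passes through the vertex of $\mathcal{X}$ and so defines an $F((s))$-point of $B$ over $z$.

Let $\ell$ be a prime factor of $m$, and put $\gamma=\alpha/\ell$. The formula for $p(k\beta)$ and Theorem \ref{CB}(1) show that $\gamma\in\Sigma_\lambda$. The same formula gives $p(\gamma)\geq 2$ and $(p(\gamma),\ell)\neq(2,2)$. By Theorem \ref{CB}(3), some affine scheme \'etale over $\Spec B$ has a regular morphism to $\mathcal{N}_{p(\gamma)}(\ell)$ whose image contains the origin. This scheme has an NCCR, which contradicts Proposition \ref{onevertex}. \qed

\begin{proof}[Proof of Corollary \ref{corB}]
The complete local ring at $E^{\oplus m}$, or at the trivial representation, is that of $\mathcal{N}_g(m)$ at the origin. This is a consequence of formality; see \cite{Dav21} for a uniform treatment. Now apply Theorems \ref{BS} and \ref{thmA} and Lemma \ref{basic}(3).
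\end{proof}

\section{NCCRs of varieties with Mukai singularities}\label{sec mukai}

In this section $X=\Spec A$ has Mukai singularities. In particular $A$ is Gorenstein.

\subsection{Orientations and the obstruction}\label{sec orient}
By Artin approximation, each singular point has an \'etale neighbourhood with an \'etale map to $\Bb\times\mathbb{A}^e$. We call it a chart. Let $Z$ be a component with $N_Z\geq 3$, and let $M_1$ and $M_1'$ be the sheaves coming from two charts. By Lemma \ref{localK}, at a common point of $Z$ exactly one of the sheaves $\mathcal{H}om(M_1,M'_{\pm1})$ is invertible. Invertibility is an open condition. So the pairs $\{M_1,M_{-1}\}$ glue to an \'etale double cover $\widetilde Z\to Z$.

\begin{prop}\label{necessary}
If $N_Z$ is even and $Z$ is not orientable, then $A$ has no NCCR.
\end{prop}

\begin{proof}
The completed strict henselization of $A$ at the generic point of $Z$ is isomorphic to $\C[\Bb]_F$, where $F$ is an algebraic closure of $\C(Z)$. The Galois group of $F/\C(Z)$ acts on it by $A$-algebra automorphisms. As $Z$ is normal, the cover $\widetilde Z$ is non-trivial over $\C(Z)$. So some element $\tau$ exchanges $M_1$ and $M_{-1}$. Every module extended from $A$ is $\tau$-invariant. We conclude by Lemma \ref{basic}(3) and Theorem \ref{transp}.
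\end{proof}

\subsection{Main existence theorem}
Choose an orientation of each orientable component, and let $D$ be a Weil $\Q$-divisor on $X$. If $N_Z\geq 3$, the local class of $D$ along $Z$ is $d_Z[M_1]$ for a constant $d_Z\in\Q$. This constant is zero when $Z$ is not orientable. If $N_Z=2$, we put $d_Z=0$.

\begin{thm}\label{thm exist}
Assume that every component with $N_Z$ even is orientable. For each $Z$, let
\[ I_Z\subset[d_Z-N_Z/2,\ d_Z+N_Z/2] \]
be a set of $N_Z$ consecutive integers that contains $0$. Then there is a Cohen--Macaulay $A$-module $M$, with $A$ as a summand, such that
\[ \add\widehat M_z=\add\bigoplus_{a\in I_Z}M_a \]
over $\widehat\cO_{X,z}$ for every $Z$ and every closed point $z\in Z$. This module gives an NCCR of $A$.
\end{thm}

Suitable sets $I_Z$ always exist for $D=0$. If $Z$ is not orientable, then $N_Z$ is odd and $I_Z=-I_Z$, so the statement does not depend on the chart.

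\subsection{A locally positive class}
The Chern character identifies $K_0(X_{\mathrm{reg}})_\Q$ with the rational Chow ring. Let $v$ be the class with
\[ \operatorname{ch}(v)=e^D\,\hat A(X_{\mathrm{reg}})^{-1/2}, \]
where $\hat A$ is the multiplicative class of the series $(h/2)/\sinh(h/2)$. Write $U_z$ for the regular locus of $\widehat\cO_{X,z}$.

\begin{lem}\label{positive}
There are positive rational numbers $c_a$, $a\in I_Z$, such that $v=\sum_{a\in I_Z}c_a[M_a]$ in $K_0(U_z)_\Q$ for all closed points $z\in Z$.
\end{lem}

\begin{proof}
Write $N,d,I$ for $N_Z,d_Z,I_Z$, and put $H=\log L$. By Lemma \ref{localK}, $K_0(U_z)_\Q=\Q[H]/(H^{N-1})$. The tangent bundle of $T^*\mathbb{P}^{N-1}$ has class $N(L+L^{-1})-2$. Computing in a chart, we get
\[ v|_{U_z}=e^{dH}\Big(\frac{\sinh(H/2)}{H/2}\Big)^N . \]

Let $b$ be the $N$-fold convolution of the indicator function of $[-\frac12,\frac12]$, that is, Schoenberg's B-spline \cite{Sc46}. It is continuous and positive exactly on $(-N/2,N/2)$, and it takes rational values on $\Q$. The series above equals $\int b(r-d)e^{rH}\,dr$.

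The Fourier transform of $b$ vanishes to order $N$ at all non-zero integers. So for $j<N$ the periodic function $r\mapsto\sum_{a\in\Z}(a+r)^jb(a+r-d)$ is constant, with value $\int r^jb(r-d)\,dr$. Hence
\[ v|_{U_z}=\sum_{a\in\Z}b(a-d)e^{aH}=\sum_{a\in I}b(a-d)L^a . \]
At most one coefficient in the last sum is zero, and the others are positive. If one is zero, we add a small rational multiple, of suitable sign, of the relation $L^{\min I}(1-L)^{N-1}=0$.
\end{proof}

\subsection{Construction along the singular locus}
Fix a component $Z$ with ideal $J$. Let $B$ be the $J$-adic completion of $A$, and let $U_B=\Spec B\setminus Z$ be its regular locus. The maximal ideals of $B$ are the closed points of $Z$.

\begin{prop}\label{formal}
There is a $B$-module $G$ such that $\add\widehat G_z=\add\bigoplus_{a\in I_Z}M_a$ for all closed $z\in Z$, and such that $[G]=kv$ in $K_0(U_B)_\Q$ for some integer $k>0$.
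\end{prop}

\begin{proof}
Suppose first that $Z$ is oriented.

\emph{Step 1. A module with the right summands.}
The sheaves $M_1$ on the charts are locally isomorphic on overlaps, and the isomorphisms are unique up to units. On the thickenings $Z_n=\Spec A/J^n$ they therefore define compatible $\mathbb{G}_m$-gerbes and twisted coherent sheaves $\mathcal{F}_n$.

The twisted sheaf $\mathcal{F}_1$ is locally free of positive rank on $Z$. It lifts to compatible twisted vector bundles $\mathcal{V}_n$ on $Z_n$, because the obstructions lie in $H^2$ of untwisted coherent sheaves on an affine scheme. Put
\[ P_1=\varprojlim H^0(Z_n,\mathcal{V}_n^*\otimes\mathcal{F}_n). \]
This is a finitely generated $B$-module, and its completion at each $z$ is a non-zero sum of copies of $M_1$.

Let $P_a$ be its $a$-th reflexive tensor power, using the dual if $a<0$. Put $P=\bigoplus_{a\in I_Z}P_a$. By Hara's theorem and Lemma \ref{basic}, $\Lambda=\End_B(P)$ is an NCCR of $B$.

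\emph{Step 2. Multiplicities.}
For distinct $a,a'\in I_Z$, a composition $P_a\to P_{a'}\to P_a$ lies in $J\End(P_a)$, as one sees after completion. So $\Lambda_a=\End(P_a)/J\End(P_a)$ is a quotient algebra of $\Lambda$. Its completions are matrix algebras over those of $\cO_Z$.

For $G\in\add P$, let $n_a(G)$ be the multiplicity of $M_a$ in $\widehat G_z$. Up to a constant factor, this is the rank of the vector bundle $\Hom(P,G)\otimes_\Lambda\Lambda_a$ on $Z$. So it does not depend on $z$. We extend $n_a$ linearly to $K_0(\add P)_\Q$.

\emph{Step 3. Adjusting the class.}
By Lemma \ref{basic}(2), $v|_{U_B}$ lifts to a class $u\in K_0(\add P)_\Q$. By Lemma \ref{positive}, the vector $(n_a(u)-c_a)_a$ lies in the kernel of $\Q^{I_Z}\to K_0(U_z)_\Q$. Lemma \ref{basic}(2) for $\widehat\cO_{X,z}$ shows that this kernel is spanned by the classes of the completions of the $\Lambda$-modules $\Lambda_a$. These modules vanish on $U_B$. Subtracting a combination of their classes from $u$, we may assume that $n_a(u)=c_a>0$ for all $a$.

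For $k$ large and sufficiently divisible, write $ku=[G']-[P^{\oplus s}]$ with $G'\in\add P$. Then $P^{\oplus(s+\dim Z+1)}$ is a summand of $G'$ locally at each maximal ideal. By Bass's version of Serre's splitting theorem for the finite $B$-algebra $\Lambda$ \cite[Chapter IV, \S2]{Ba68}, we have $G'\simeq G\oplus P^{\oplus s}$. The module $G$ has the required properties.

Finally, suppose that $Z$ is not orientable. The cover $\widetilde Z$ lifts to a finite \'etale double cover $f:\Spec B'\to\Spec B$, on which there is a tautological orientation. The construction above gives a module $G''$ over $B'$ of class $kf^*v$. Put $G=f_*G''$. It has the right local summands because $I_Z=-I_Z$. Its class is $kv\cdot[f_*\cO]=2kv$, since $f_*\cO$ is the sum of $\cO$ and a $2$-torsion line bundle.
\end{proof}

\subsection{Proofs of Theorems \ref{thm exist} and \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thm exist}]
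Let $\widehat A$ be the completion of $A$ along the whole singular locus. It is the product of the rings $B$ above. Taking direct sums of copies of the modules from Proposition \ref{formal}, we obtain a Cohen--Macaulay $\widehat A$-module $G$ with the same $k$ on all components. After taking a further multiple, the class of $G$ on the regular locus is the pull-back of an integral class on $X_{\mathrm{reg}}$.

Finitely generated modules supported on the singular locus are the same for $A$ and $\widehat A$. So the localization sequences show that $[G]$ lies in the image of $G_0(A)\to G_0(\widehat A)$.

Now consider the functor $\sCM(A)\to\sCM(\widehat A)$ between the stable categories of Cohen--Macaulay modules, which are also the singularity categories. It is fully faithful, because stable Hom modules are supported on the singular locus. It is also dense, that is, every object is a summand of an object in the image; cf.\ \cite{Or11}. Indeed, an object is a summand of its tensor product with the Koszul complex on high powers of the equations of the singular locus. The cohomology modules of this tensor product are finitely generated over $A$.

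By Thomason's theorem \cite[Theorem 2.1]{Th97}, an object belongs to a strictly full dense triangulated subcategory as soon as its class comes from the Grothendieck group of that subcategory. Hence $G$ is stably isomorphic to $M'\otimes\widehat A$ for some Cohen--Macaulay $A$-module $M'$.

Put $M=A\oplus M'$. Since $0\in I_Z$, its completions have the required summands. On $X_{\mathrm{reg}}$ it is locally free of positive rank. By Hara's theorem and Lemma \ref{basic}, it gives an NCCR.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Parts (a) and (b) follow from Proposition \ref{necessary} and from Theorem \ref{thm exist} with $D=0$.

For (c), the resolution of a chart is the relative $\operatorname{Proj}$ of the Rees algebra of $M_1$. It does not change when $M_1$ is twisted by a line bundle. So the local resolutions glue to an algebraic space $Y$, proper over $X$. After base change to $\widehat\cO_{X,z}$, the sheaf $(\phi^*M)^{**}$ is a direct sum of line bundles $\cO(a)$ in which exactly $N_Z$ consecutive values of $a$ occur. This is a tilting bundle with endomorphism ring $\End(\widehat M_z)$ by \cite{Ha17}. Local freeness, the vanishing of higher Ext groups and generation can all be checked after these flat base changes.
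\end{proof}

\subsection{Examples}
Let $N\geq 3$. The ring $\C[\Bb]$ is the degree zero part of $C=\C[v_1,\dots,v_N,w_1,\dots,w_N]/(\sum v_iw_i)$, where $\deg v_i=1$ and $\deg w_i=-1$. Transposition exchanges $v$ and $w$, and hence $M_1$ and $M_{-1}$. Consider the free involution $\iota(x,s)=(x^t,-s)$ of $\Bb\times\C^\times$.

\begin{eg}
The singular locus of $(\Bb\times\C^\times)/\iota$ is not orientable, so the local crepant resolutions do not glue. This variety has an NCCR if and only if $N$ is odd, although its \'etale double cover has one for every $N$.
\end{eg}

\begin{eg}\label{eg2}
Let $X'\subset\Bb\times\C^\times$ be defined by $s^2=1+x_{12}+x_{21}$. It is \'etale over $\Bb$, and $X=X'/\iota$ has exactly one singular point.

The ring $C[s]/(s^2-1-v_1w_2-v_2w_1)$ is factorial by Nagata's criterion. Indeed, $v_N$ is prime, and inverting it leaves a localized polynomial ring over a smooth four-dimensional affine quadric. The grading torus acts freely outside codimension two, so $\Cl(X')$ is generated by $M_1$. As $\iota$ acts on this group by $-1$, we get $\Cl(X)_\Q=0$.

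Thus $X$ is singular, terminal and $\Q$-factorial, and so it has no projective crepant resolution. By Theorem \ref{thmC} it has an NCCR. This NCCR is derived equivalent to both of the non-projective resolutions given by the two orientations.
\end{eg}

\begin{thebibliography}{DITV15}
\bibitem[ABM15]{ABM15} R. Anno, R. Bezrukavnikov, I. Mirkovi\'c, \textit{Stability conditions for Slodowy slices and real variations of stability}, Mosc. Math. J. \textbf{15} (2015).
\bibitem[AG60]{AG60} M. Auslander, O. Goldman, \textit{Maximal orders}, Trans. Amer. Math. Soc. \textbf{97} (1960).
\bibitem[Ba68]{Ba68} H. Bass, \textit{Algebraic K-theory}, Benjamin, 1968.
\bibitem[BS21]{BS21} G. Bellamy, T. Schedler, \textit{Symplectic resolutions of quiver varieties}, Selecta Math. \textbf{27} (2021).
\bibitem[CB01]{CB01} W. Crawley-Boevey, \textit{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).
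\bibitem[CB02]{CB02} W. Crawley-Boevey, \textit{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. \textbf{130} (2002).
\bibitem[CB03]{CB03} W. Crawley-Boevey, \textit{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003).
\bibitem[Da10]{Da10} H. Dao, \textit{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. \textbf{224} (2010).
\bibitem[DITV15]{DITV15} H. Dao, O. Iyama, R. Takahashi, C. Vial, \textit{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015).
\bibitem[Dav21]{Dav21} B. Davison, \textit{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.
\bibitem[HLS20]{HLS20} D. Halpern-Leistner, S. Sam, \textit{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020).
\bibitem[Ha17]{Ha17} W. Hara, \textit{Non-commutative crepant resolution of minimal nilpotent orbit closures of type A and Mukai flops}, Adv. Math. \textbf{318} (2017), arXiv:1704.07192.
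\bibitem[Kal06]{Kal06} D. Kaledin, \textit{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).
\bibitem[Kal08]{Kal08} D. Kaledin, \textit{Derived equivalences by quantization}, Geom. Funct. Anal. \textbf{17} (2008).
\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn, C. Sorger, \textit{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).
\bibitem[KV00]{KV00} M. Kapranov, E. Vasserot, \textit{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000).
\bibitem[Or11]{Or11} D. Orlov, \textit{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011).
\bibitem[PT23]{PT23} T. P\u{a}durariu, Y. Toda, \textit{Quasi-BPS categories for K3 surfaces}, preprint (2023).
\bibitem[Sc46]{Sc46} I. J. Schoenberg, \textit{Contributions to the problem of approximation of equidistant data by analytic functions}, Quart. Appl. Math. \textbf{4} (1946).
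\bibitem[SGA2]{SGA2} A. Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[\v{S}V17]{SV17} \v{S}. \v{S}penko, M. Van den Bergh, \textit{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).
\bibitem[\v{S}V21]{SV21} \v{S}. \v{S}penko, M. Van den Bergh, \textit{Tilting bundles on hypertoric varieties}, Int. Math. Res. Not. (2021), arXiv:1805.05285.
\bibitem[Th97]{Th97} R. W. Thomason, \textit{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).
\bibitem[VdB04]{VdB04} M. Van den Bergh, \textit{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.
\bibitem[VdB22]{VdB22} M. Van den Bergh, \textit{Non-commutative crepant resolutions, an overview}, Proc. ICM 2022, arXiv:2207.09703.
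\bibitem[Xu26]{Xu26} S. Xu, \textit{Equivariant maximal Cohen--Macaulay sheaves on the minimal orbit closures}, arXiv:2605.26565.
\end{thebibliography}

\end{document}
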